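\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gitq}{/\!\!/}
\newcommand{\M}{\overline{M}}
\newcommand{\Mst}{\overline{\mathcal{M}}}
\newcommand{\Vss}{V^{\mathrm{ss}}}
\newcommand{\Vsm}{V^{\mathrm{sm}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
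\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The final log canonical model of $\M_4$: a short proof]{A short proof of Fedorchuk's theorem on the final log canonical model of $\M_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk identified the last non-trivial log canonical model of $\M_4$ with the GIT quotient of $(3,3)$ curves on $\PP^1\times\PP^1$, and determined what becomes of the Petri divisor, of $\Delta_2$, and of the hyperelliptic locus. We reprove his theorem in full, using three covering curves, two invariants, and a normal form for deformations of the double twisted cubic. No classification of semistable curves or of their stable limits is needed.
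\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the main theorem of \cite{Fed12}. That theorem answered Farkas's question whether the Petri divisor of $\M_4$ can be contracted, and it described the last step of the Hassett--Keel program in genus four.

The program studies the log canonical models
\[
\M_4(\alpha)=\proj\bigoplus_{m\geq 0}\HH^0\bigl(\Mst_4,\lfloor m(K_{\Mst_4}+\alpha\delta)\rfloor\bigr),\qquad \alpha\in[0,1]\cap\mathbb{Q}.
\]
Casalaina-Martin, Jensen, and Laza \cite{CMJL12,CMJL14} obtained the models with $\alpha\leq 5/9$ from a variation of GIT problem for $(2,3)$ complete intersections, in which Fedorchuk's quotient is the first chamber. Ascher, DeVleming, Liu, and Wang \cite{ADLW25} have since completed the program in genus four, and the related K-moduli spaces are described in \cite{ADLLZ26}. These works prove much more than the theorem below, and they rest on detailed stability analyses.

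We fix notation. A non-hyperelliptic smooth curve of genus $4$ is canonically embedded as the intersection of a unique quadric with a cubic. It is \emph{Petri-general} when the quadric is smooth, and \emph{Petri-special} when the quadric is a cone. Let $P$ and $\overline{H}_4$ be the closures in $\M_4$ of the Petri-special locus and of the locus $H_4$ of smooth hyperelliptic curves. Put
\[
Q=\PP^1\times\PP^1,\qquad V=|\cO_Q(3,3)|\simeq\PP^{15},\qquad G=(\SL(2)\times\SL(2))\rtimes\ZZ_2,
\]
and let $\phi\colon\Vss\to M:=\Vss\gitq G$ be the GIT quotient. Viewing a Petri-general curve as a member of $V$ defines a rational map $f\colon\M_4\dashrightarrow M$. Let $A\subset M$ be the closure of the locus of curves with an $A_8$ singularity.

\begin{mainresult}[Fedorchuk]
The map $f$ is a birational contraction, and:
\begin{enumerate}
\item It identifies $M$ with $\M_4(\alpha)$ for $8/17<\alpha\leq 29/60$.
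\item It contracts $P$ to the point of triple conics, and $\Delta_2$ to the point of curves with two $A_5$ singularities.
\item It flips $\overline{H}_4$ to $A$; that is, the generic point of $\overline{H}_4$ has total transform $A$.
\end{enumerate}
\end{mainresult}

The first assertion is Proposition \ref{P:contraction}. Parts (1), (2), and (3) are Theorems \ref{T:model}, \ref{T:divisors}, and \ref{T:flip}. Two changes of strategy shorten the proof.

For (1), Fedorchuk computes $f^*\lambda$ and $f^*\delta$ exactly, and so has to prove that $f$ is regular along three test curves and contracts them. But only inequalities are needed, and these hold for curves that merely cover $P$, $\Delta_1$, and $\Delta_2$. Thus we never study the indeterminacy locus of $f$.

For (3), he lists the closed semistable orbits and excludes those outside $A$ by examining their varieties of stable limits. We start instead from the hyperelliptic curve. Every degeneration to it can be put in the normal form \eqref{E:square}, and one rescaling then shows that the limit in $M$ lies on an explicit pencil. Two invariants certify the semistability of every curve that we meet, so the Hilbert--Mumford criterion is not used.

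\begin{remark}
Several ingredients come from earlier work. Bounding divisor classes by covering curves is a standard device, used in \cite{Fed12} for the moving slope. Our curve $T_0$ has the same invariants as the Petri test family of \cite{Fed12}, whose numbers were computed in \cite{AFS10}. Proposition \ref{P:contraction} and the rescaling that produces the triple conic are versions of arguments in \cite{Fed12}. Our family for $\Delta_2$ is an instance of Viro's patchworking \cite{Vir06}; the same limit is found by twisting the dualizing sheaf in \cite[\S1.3]{CMJL12}. That canonical curves tend to ribbons at the hyperelliptic locus is due to Fong \cite{Fon93}, and the genus $4$ ribbon is described by Bayer and Eisenbud \cite{BE95}. Its role as the center of the hyperelliptic flip is established in \cite{CMJL12,CMJL14,ADLW25}, and our normal form is an explicit local version of that picture. The stable reduction of $A_8$ used at the very end is classical; see \cite{Has00}. We prove below everything that we need from these sources.
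\end{remark}

\subsection{Preliminaries}
The ground field is $\CC$, and $R=\CC[[t]]$. A bar over an equation or a coefficient denotes reduction modulo $t$.

\subsubsection{Divisor classes}
Intersection numbers are taken on the stack $\Mst_4$. We use the formulas $K_{\Mst_4}=13\lambda-2\delta$ and $12\lambda=\kappa+\delta$, and the fact that the normal bundle of a boundary divisor is the product of the two tangent lines at the node \cite[Chapter 3]{HM98}.

A general pencil of $(a,b)$ curves on $Q$, with $a,b\geq2$, is a Lefschetz pencil of curves of genus $g=(a-1)(b-1)$. Its members are irreducible, since a reducible one would have at least two nodes. Its total space $S$ is the blow-up of $Q$ at $2ab$ points, so
\begin{equation}\label{E:pencil}
\lambda=\chi(\cO_S)+g-1=g,\qquad \delta=\chi_{\mathrm{top}}(S)+4(g-1)=2ab+4g.
\end{equation}

\subsubsection{Limits of degenerations}
By a \emph{degeneration} we mean a smooth $(3,3)$ curve over $\CC((t))$. We allow base changes $t\mapsto t^n$ freely. A degeneration has a \emph{stable limit} in $\M_4$ and a \emph{GIT limit} in $M$. If its limit in $V$ is a semistable curve $F_0$, then its GIT limit is $\phi(F_0)$.

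The \emph{total transform} $\cD_C\subset M$ of $[C]\in\M_4$ is the fiber over $[C]$ of the closure of the graph of $f$. Every point of this closure is reached by an arc from the smooth Petri-general locus. Hence $\cD_C$ is the set of GIT limits of degenerations with stable limit $C$. We recognize stable limits as follows.

\begin{lemma}\label{L:recognize}
Let $X$ be a degeneration and $C$ a stable curve of genus $4$. Let $\cY$ be a flat affine $R$-scheme of finite type whose generic fiber is open in $X$, and whose special fiber is a dense open subset of $C$ containing the nodes. Then $C$ is the stable limit of $X$.
\end{lemma}

\begin{proof}
Complete $\cY$ to a projective model of $X$ and apply semistable reduction. Apart from base change, this need not alter the locus where the family is already nodal \cite{Tem10}. The new special fiber has arithmetic genus $4$ and contains a copy of $C$, possibly with some pairs of points identified. Since $C$ already has genus $4$, no points are identified, and the other components form rational tails.
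\end{proof}

\section{Invariants of $(3,3)$ curves on $\PP^1\times\PP^1$}\label{S:GIT}

Write $(3,3)$ forms as $F=\sum_{i,j=0}^3a_{ij}u^iv^j$ in affine coordinates $u,v$ on $Q$. A smooth conic on $Q$ is the graph of an automorphism of $\PP^1$, so every triple conic is equivalent to $(u-v)^3$. We also need
\begin{align*}
F_5&=u(u+v^3),\\
F_9&=(u-v-u^2v)(u-v-uv^2)=u^2-2uv+v^2-u^3v+uv^3+u^3v^3.
\end{align*}
The curve $F_5$ consists of the rulings $u=0,\infty$ and a smooth curve meeting each of them in an $A_5$ singularity. It is the maximally degenerate $A_5$-curve of \cite{Fed12}, and $\phi(F_5)$ is the point meant in part (2) of Main Theorem. Let $\Lambda\subset V$ be the pencil spanned by $F_9$ and $(u-v)^3$.

\begin{lemma}\label{L:semistable}
The curve $F_5$ and all members of $\Lambda$ are semistable, and $\phi(\Lambda)\subset A$.
\end{lemma}

\begin{proof}
The group $G$ acts on the matrix $(a_{ij})$ by transposition and by left and right multiplication by matrices of determinant $1$. So $I_4=\det(a_{ij})$ is invariant. The tensor square of the invariant pairing on binary cubics gives a second invariant,
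\[
I_2=\sum_{i,j}(-1)^{i+j}\binom{3}{i}^{-1}\binom{3}{j}^{-1}a_{ij}\,a_{3-i,3-j}.
\]
Semistability follows from
\[
I_2(F_5)=\tfrac23,\qquad I_2\bigl(aF_9+b(u-v)^3\bigr)=4b^2,\qquad I_4(F_9)=1.
\]
Next, set $x=(u+v)/2$, $w=uv$, and $y=u-v$. Then $[1:x:w:y]$ embeds $Q$ in $\PP^3$, and
\begin{equation}\label{E:Q}
w=x^2-\tfrac14y^2,\qquad F_9=y^2-2xwy+w^3=(y-xw)^2-\tfrac14w^2y^2.
\end{equation}
At the origin take local coordinates $x$ and $\eta=y-xw$, of weights $2$ and $9$. The leading terms of $w$ and $y$ are $x^2$ and $x^3$, so $F_9-by^3=\eta^2-bx^9$ up to terms of higher weight. This is an $A_8$ singularity for $b\neq0$. Hence $\phi(\Lambda)\subset A$.
\end{proof}

\section{Birational geometry of $f\colon\M_4\dashrightarrow M$}

Let $\cW\subset\Mst_4$ be the open substack of curves that are canonically embedded as $(2,3)$ complete intersections. Let $\cU\subset\cW$ be the open substack where the quadric is smooth. The quadric is unique, so $\cU=[U/\Aut(Q)]$, where $U\subset V$ is the locus of at worst nodal curves. The discriminant hypersurface in $V$ is irreducible and its general member has one node, so $V\setminus U$ has codimension at least $2$.

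A separating node is a base point of the canonical system, so $\cW$ misses $\Delta_1\cup\Delta_2$. On the other hand, $\cU$ meets $\Delta_0$, and $H_4$ has codimension $2$. Therefore \emph{the divisors in the complement of $\cU$ are exactly $P$, $\Delta_1$, and $\Delta_2$}.

\begin{prop}\label{P:contraction}
The map $f$ is birational, and $f^{-1}$ contracts no divisor.
\end{prop}

\begin{proof}
The locus $\Vsm$ of smooth curves is the non-vanishing locus of an invariant, and its points have finite stabilizers. So they are stable, and $\Vsm/G$ is an open subset of both $M$ and $\M_4$. Its complement in $M$ is the image of the semistable part of the discriminant. This complement is irreducible and is dominated by $\Delta_0$. Thus every prime divisor of $M$ is the image of a divisor of $\M_4$.
\end{proof}

\subsection{The log canonical models}

We say that a family of complete curves \emph{covers} a prime divisor if the curves lie in the divisor and their union is dense in it.

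\begin{lemma}\label{L:covering}
The divisors $P,\Delta_1,\Delta_2$ are covered by curves $T_0,T_1,T_2$, respectively, such that:
\begin{enumerate}
\item $P\cdot T_0<0$, and $T_0$ misses $\Delta_1\cup\Delta_2$.
\item For $i=1,2$, we have $\delta_i\cdot T_i=-1$, and $T_i$ misses $\Delta_{3-i}$.
\item The degrees of $K_{\Mst_4}+\alpha\delta$ on $T_0,T_1,T_2$ are $60\alpha-29$, $11\alpha-9$, $19\alpha-12$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Tails.} For $i=1,2$, a general curve of genus $i$ is a $(2,i+1)$ curve on $Q$. Take a general pencil of such curves, and attach a fixed general pointed curve of genus $4-i$ at a base point. The resulting curves $T_i$ cover $\Delta_i$. They satisfy (2), because the base point gives a section of self-intersection $-1$ and the members of the pencil are irreducible. By \eqref{E:pencil}, $\lambda\cdot T_i=i$ and $\delta\cdot T_i=(8i+4)-1$. This gives the degrees in (3).

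\emph{Petri-special curves.} A smooth cubic section of the quadric cone misses the vertex, whose complement is the total space of $\cO_{\PP^1}(2)$. After completing the cube, its equation is
\begin{equation}\label{E:cone}
y^3+ay+b=0,
\end{equation}
where $a,b$ are binary forms of degrees $4,6$. In particular, $P$ is irreducible. A worse than nodal singularity at a given point $(x,y)$ imposes four independent conditions on the $2$-jets of $a$ and $b$ at $x$. So such singularities occur in codimension at least $2$.

Let $T_0=\PP^1$, let $N=\cO(2,1)$ on $\PP^1\times T_0$, and choose general sections $a$ of $N^2$ and $b$ of $N^3$. Then \eqref{E:cone} defines a triple cover $\pi\colon S\to\PP^1\times T_0$ inside the total space of $N$. By the previous paragraph, $S\to T_0$ is a family of stable curves in $\cW$, and these families cover $P$. Adjunction gives
\[
\omega_{S/T_0}=\pi^*\cO(2,2),\qquad \pi_*\omega_{S/T_0}=\cO(2,2)\oplus\cO(0,1)\oplus\cO(-2,0).
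\]
So the Hodge bundle $\EE$ restricts to $\cO(2)^{\oplus3}\oplus\cO(1)$ on $T_0$. Hence $\lambda=7$, $\kappa=3\cdot8=24$, and $\delta=12\lambda-\kappa=60$, which completes (3).

Over $\cW$, the quadrics containing the curves form a line bundle $\cI\subset\Sym^2\EE$. Their determinant is a section of $(\det\EE)^2\otimes\cI^{-4}$ whose divisor is a positive multiple of $P$. On $T_0$, the quadric is the constant conic relation in $\Sym^2(\cO(2)^{\oplus3})$, so $\deg\cI=4$. Since $2\cdot7-4\cdot4<0$, we get $P\cdot T_0<0$.
\end{proof}

\begin{theorem}\label{T:model}
For $8/17<\alpha\leq29/60$, the map $f$ identifies $\M_4(\alpha)$ with $M$.
\end{theorem}

\begin{proof}
Let $L=m(K_{\Mst_4}+\alpha\delta)$, where $m$ and $m\alpha$ are positive even integers. We claim that every non-zero section of $L$ over $\cU$ extends to $\Mst_4$. As a rational section it has divisor
\[
Z+c_0P+c_1\delta_1+c_2\delta_2,
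\]
where $Z$ is effective and contains none of $P,\Delta_1,\Delta_2$. The covering property gives $Z\cdot T_i\geq0$ for all $i$, and $P\cdot T_i\geq0$ for $i=1,2$. Since $\alpha\leq29/60$, Lemma \ref{L:covering} gives
\[
0\geq L\cdot T_0\geq c_0\,(P\cdot T_0),
\]
so $c_0\geq0$. Then $0\geq L\cdot T_i\geq-c_i$ for $i=1,2$. This proves the claim.

By \eqref{E:pencil}, $\lambda$ and $\delta$ pull back to $\cO(4)$ and $\cO(34)$ on $U$. So $L$ pulls back to $\cO(d)$ with $d=m(34\alpha-16)>0$. The induced $G$-linearization is the standard one, because $L$ is a square and every character of $G$ has order at most $2$. As $V\setminus U$ has codimension at least $2$, the claim, applied to the multiples of $L$, yields
\[
\bigoplus_{n\geq0}\HH^0(\Mst_4,nL)=\bigoplus_{n\geq0}\HH^0(\cU,nL)=\bigoplus_{n\geq0}\HH^0(V,\cO(nd))^G.
\]
Taking $\proj$ finishes the proof.
\end{proof}

\subsection{The images of $P$ and $\Delta_2$}

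\begin{theorem}\label{T:divisors}
The map $f$ contracts $P$ to $\phi((u-v)^3)$ and $\Delta_2$ to $\phi(F_5)$.
\end{theorem}

\begin{proof}
Since $\M_4$ is normal and $M$ is projective, $f$ is regular at the general point of any divisor. So it suffices to compute one GIT limit over a general point of each of the two divisors.

\emph{The Petri divisor.} Let $C=\{z_0z_2-z_1^2=c=0\}\subset\PP^3$ be smooth. It misses the vertex, so $z_3^3$ occurs in the cubic $c$. The family
\[
z_0z_2-z_1^2+t^2z_3^2=c=0
\]
has stable limit $C$. Replacing $z_3$ by $z_3/t$ makes the quadric smooth and constant. The cubic $t^3c(z_0,z_1,z_2,z_3/t)$ then tends to a non-zero multiple of $z_3^3$, which cuts out a triple conic.

\emph{The divisor $\Delta_2$.} For general constants $a_{ij}$, consider
\begin{equation}\label{E:patchwork}
\sum_{i,j=0}^3a_{ij}\,t^{|3i+j-6|}\,u^iv^j=0.
\end{equation}
This curve is smooth at $t=1$, so it is a degeneration. At $t=0$ it becomes $a_{20}u^2+a_{13}uv^3$, which is equivalent to $F_5$.

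To find the stable limit, put $\xi=t/v$, $\zeta=tv$, $r=u/v^3$, and divide \eqref{E:patchwork} by $v^6$. We obtain the flat affine model
\[
\xi\zeta=t^2,\qquad \xi^3p_0(\xi)+p_1(\xi)\,r+p_2(\zeta)\,r^2+\zeta^3p_3(\zeta)\,r^3=0,\qquad r\neq0,
\]
where $p_0,\dots,p_3$ are general cubic polynomials. At $\xi=\zeta=0$ there is exactly one solution $r\neq0$, and it is a simple root. So the parts $\zeta=0$ and $\xi=0$ of the special fiber meet in a single node. They are given by quadratic equations in $r$ and in $1/r$, respectively, with discriminants
\[
p_1(\xi)^2-4p_2(0)\,\xi^3p_0(\xi)\qquad\text{and}\qquad p_2(\zeta)^2-4p_1(0)\,\zeta^3p_3(\zeta).
\]
Every pair of sextics with non-zero constant terms has this form: choose $p_1,p_2$ to be square roots modulo $\xi^3,\zeta^3$, and solve for $p_0,p_3$. Hence the two parts are open subsets of two general curves of genus $2$, joined at general points. By Lemma \ref{L:recognize}, the stable limit is a general point of $\Delta_2$.
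\end{proof}

\subsection{The total transform of the hyperelliptic locus}

Use coordinates $[1:x:w:y]$ on $\PP^3$, and let $\Gamma$ be the twisted cubic $w=x^2$, $y=x^3$. Set
\[
(m_0,\dots,m_{10})=(1,\ x,\ w,\ y,\ xy,\ wy,\ y^2,\ xy^2,\ wy^2,\ y^3,\ w^2y^2),
\]
so that $m_i$ restricts to $x^i$ on $\Gamma$. For $h=(h_0,\dots,h_{10})$, let $X_h\subset\PP^3$ be cut out by the quadric and the cubic
\begin{equation}\label{E:slice}
w=x^2-h_{10}y^2,\qquad y^2-2xwy+w^3=\sum_{i=0}^9h_im_i.
\end{equation}
The affine part of $X_h$ is equally well given by
\begin{equation}\label{E:square}
w=x^2-h_{10}y^2,\qquad (y-xw)^2=\sum_{i=0}^{10}h_im_i.
\end{equation}
In particular, $X_0$ is the divisor $2\Gamma$ on the cone $w=x^2$.

\begin{lemma}[Normal form]\label{L:normal-form}
Let $\cC$ be a smooth projective curve of genus $4$ over $R$, with hyperelliptic special fiber and non-hyperelliptic generic fiber. In suitable coordinates on $\PP^3_R$, the canonical image of $\cC$ is $X_h$, with all $h_i\in tR$.
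\end{lemma}

\begin{proof}
The special fiber maps onto a twisted cubic, which we take to be $\Gamma$. Choose a quadric $q$ and a cubic $c$ over $R$ that cut out the generic fiber, with $\bar q\neq0$ and $\bar c\notin(\bar q)$. The quadric $\bar q$ contains $\Gamma$, so it is irreducible. Thus $\{q=c=0\}$ is flat over $R$, and is the image of $\cC$. Its special fiber has degree $6$, so it is the divisor $2\Gamma$ on $\bar q$.

The class $(3,3)$ is not divisible by $2$, so $\bar q$ is a cone. The vertex lies on $\Gamma$ because $\deg\Gamma$ is odd, and the cone is determined by $\Gamma$ and the vertex. All pointed twisted cubics are projectively equivalent. Hence \emph{double twisted cubics on quadric cones form a single orbit}, and we may assume that the special fiber is $X_0$.

Let $B\to\PP^9$ be the projective bundle parameterizing a quadric together with a cubic modulo that quadric. By Hensel's lemma, it suffices to show that
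\[
\GL(4)\times\Aff^{11}\to B,\qquad(\sigma,h)\mapsto\sigma X_h,
\]
has surjective differential at $(1,0)$. The image of the differential surjects onto the tangent space of $\PP^9$: the group supplies the quadrics through the vertex, and $h_{10}$ supplies $y^2$.

It remains to obtain all cubic forms on the fixed cone. These are the polynomials in $x,y$ of degree at most $6$, where $\deg x=1$ and $\deg y=2$, and they form a space of dimension $16$. The parameters $h_0,\dots,h_9$ supply $m_0,\dots,m_9$, which restrict to a basis of $\HH^0(\Gamma,\cO_{\PP^3}(3)|_\Gamma)$. The kernel of restriction therefore has dimension $6$, and consists of the products $\gamma\gamma'$ with $\gamma=y-x^3$ and $\deg\gamma'\leq3$. For small $\epsilon$, the curve $\gamma+\epsilon\gamma'=0$ is again a twisted cubic. So $(\gamma+\epsilon\gamma')^2$ lies in the orbit of $X_0$, and the group supplies its derivative $2\gamma\gamma'$.
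\end{proof}

Both limits can be read off from the normal form.

\begin{lemma}\label{L:two-models}
Suppose that $X_h$ has smooth generic fiber, and that $h=t^{2e}g$ with $e>0$, $g\in R^{11}$, and $\bar g\neq0$.
\begin{enumerate}
\item The normalization of the affine part of $X_h$ has special fiber $\eta^2=\sum_{i=0}^{10}\bar g_ix^i$.
\item If $4h_{10}=s^4\neq0$, then the generic fiber of $X_h$ is isomorphic to the $(3,3)$ curve given, in the coordinates of \eqref{E:Q}, by
\begin{equation}\label{E:rescaled}
F_9-s^{-3}h_9\,(u-v)^3-\sum_{i=0}^8s^{6-i}h_im_i=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:square}, the subscheme of $\Aff^4_R$ defined by
\[
w=x^2-h_{10}y^2,\qquad y=xw+t^e\eta,\qquad \eta^2=\sum_{i=0}^{10}g_im_i
\]
is finite over the affine part of $X_h$ and has the same generic fiber. Its special fiber is the reduced curve in (1). It is flat, being a relative complete intersection. It is normal, because the generic fiber is smooth and the special fiber is reduced. This proves (1). For (2), replace $(x,w,y)$ by $(x/s,w/s^2,y/s^3)$ in \eqref{E:slice} and compare with \eqref{E:Q}.
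\end{proof}

\begin{theorem}[Hyperelliptic flip]\label{T:flip}
For every smooth hyperelliptic curve $C$ of genus $4$, we have $\cD_C=\phi(\Lambda)=A$. In particular, the generic point of $\overline{H}_4$ has total transform $A$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\cD_C\subset\phi(\Lambda)$.} Take a degeneration with stable limit $C$, and let $\cC$ be its stable model. By Lemma \ref{L:normal-form}, the canonical image of $\cC$ is some $X_h$. We have $h_{10}\neq0$, since the generic fiber is Petri-general. After a base change, we can write $h=t^{2e}g$ and $4h_{10}=s^4$ as in Lemma \ref{L:two-models}. Put $k=\ord s>0$.

The canonical map $\cC\to X_h$ is finite and birational, so it is the normalization. Hence the curve $\eta^2=\sum\bar g_ix^i$ is an open subset of $C$. As $C$ has genus $4$, the polynomial has degree at least $9$. In other words,
\[
\ord h_{10}=2e\qquad\text{or}\qquad\ord h_9=2e.
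\]
In \eqref{E:rescaled}, the coefficients of $m_0,\dots,m_8$ have order at least $2e-2k$. In the first case $2e-2k=2k>0$, while the coefficient of $F_9$ has order $0$. In the second case the coefficient of $(u-v)^3$ has order $2e-3k<2e-2k$. Either way, $m_0,\dots,m_8$ disappear from the limit in $V$. So this limit lies in $\Lambda$, and it is semistable by Lemma \ref{L:semistable}.

\emph{Step 2: $\phi(\Lambda)\subset\cD_C$.} Given $b\neq0$, write $C$ as $\eta^2=\sum_{i=0}^9b_ix^i$ with $b_9=b$. Take
\[
s=t^2,\qquad h_{10}=t^8/4,\qquad h_i=t^6(b_i+\epsilon_it)\quad(0\leq i\leq9),
\]
with general constants $\epsilon_i$. At $t=1$, the curve \eqref{E:rescaled} is a general member of the linear system spanned by $F_9,m_0,\dots,m_9$. It is smooth by Bertini's theorem, since the $(3,3)$ forms $F_9,m_0,m_9$ have no common zero. So we have a degeneration. Its stable limit is $C$, by Lemmas \ref{L:two-models}(1) and \ref{L:recognize}. Its limit in $V$ is $F_9-b(u-v)^3$. As $\cD_C$ is closed, it contains $\phi(\Lambda)$.

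\emph{Step 3: $A=\phi(\Lambda)$.} One inclusion is in Lemma \ref{L:semistable}. For the other, let $F$ be a semistable curve with an $A_8$ singularity at the origin. There are polynomial coordinates $x,\eta$ on $\Aff^2$, of weights $2$ and $9$, in which $F=\eta^2-x^9$ up to terms of higher weight. (Complete the square in the Weierstrass polynomial of $F$, and truncate the change of variable modulo $x^5$.) Choose a smooth $(3,3)$ curve $F'$ with $F'(0)=1$, and consider the degeneration $F=t^{18}F'$. Its GIT limit is $\phi(F)$. Replacing $(x,\eta)$ by $(t^2x,t^9\eta)$ and dividing by $t^{18}$ gives a model with special fiber $\eta^2=x^9+1$. By Lemma \ref{L:recognize}, the stable limit is a smooth hyperelliptic curve. Step 1, applied to that curve, shows that $\phi(F)\in\phi(\Lambda)$.

Thus the closure of the graph of $f$ restricts to $H_4\times A$ over $H_4$, which gives the last assertion.
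\end{proof}

This completes the proof of Main Theorem.

\section{Concluding remarks}

Theorem \ref{T:flip} says slightly more than Main Theorem. It applies to every smooth hyperelliptic curve, and it parameterizes $A$ by the pencil
\[
a\,(u-v-u^2v)(u-v-uv^2)+b\,(u-v)^3=0.
\]
The invariant $I_2$ vanishes on exactly one member of this pencil, so $A$ is an irreducible rational curve. It visibly passes through the triple conic, a fact deduced in \cite{Fed12} from the deformations of the $J_{10}$ singularity.

Step 1 also shows which point of $A$ is reached. The limit in $V$ is $F_9$, an $A_8$-curve, or the triple conic, according as $4\ord h_9-3\ord h_{10}$ is positive, zero, or negative.

\end{document}
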